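\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\brak}[1]{\langle #1 \rangle}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\cinf}{C^\infty}
\newcommand{\cev}{C^\infty_{\rm ev}}
\newcommand{\del}{\partial}
\newcommand{\barX}{{\bar X}}
\newcommand{\bX}{{\partial\barX}}
\newcommand{\Nsc}{N^{\rm sc}}
\newcommand{\nh}{\tfrac{n}{2}}

\begin{document}

\title[Counting resonances by energy estimates]{Counting resonances by energy
estimates on manifolds hyperbolic near infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

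\begin{abstract}
We give a short proof of Borthwick's theorem that a conformally compact
manifold of dimension $n+1$, hyperbolic near infinity, has $O(r^{n+1})$
scattering resonances in a disk of radius $r$. The count includes the
kernels of the conformal Laplacians on the boundary. The estimate comes from
integration by parts, Weyl's law, and Jensen's formula for the determinant of
a finite matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro.sec}

Let $\barX$ be a compact manifold with boundary, of dimension $n+1\ge2$, with
interior $X$ and boundary-defining function $\rho$. A metric $g$ on $X$ is
\emph{conformally compact} if $\rho^2g$ extends to a smooth metric on $\barX$.
It is \emph{hyperbolic near infinity} if its sectional curvatures equal $-1$
off a compact set. We assume both, and write $h$ for the metric that $\rho^2g$
induces on $\bX$. All Laplacians are nonnegative.

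By Mazzeo-Melrose \cite{MM} and Guillop\'e-Zworski \cite{GZb}, the resolvent
$$
R_g(s):=(\Delta_g-s(n-s))^{-1}:\ \cinf_0(X)\to\cinf(X)
$$
continues meromorphically from $\re s>n$ to $\bbC$. Its poles are the
\emph{resonances}, and a pole $\zeta$ is counted
$m_g(\zeta):=\rank\res_\zeta R_g(s)$ times. Let $N(r)$ be the number of
resonances with $|\zeta|\le r$.

The scattering matrix $S_g(s)$ is the meromorphic family of operators on $\bX$
that, for $\re s=\nh$, $s\neq\nh$, sends $F|_{\bX}$ to $G|_{\bX}$ whenever
$F,G\in\cinf(\barX)$ and $\rho^{n-s}F+\rho^sG$ is annihilated by
$\Delta_g-s(n-s)$. With $\Lambda:=(\Delta_h+1)^{1/2}$ and $k\in\bbN$, put
$$
\tilde S_g(s):=\frac{\Gamma(s-\nh)}{\Gamma(\nh-s)}\,
\Lambda^{n/2-s}S_g(s)\Lambda^{n/2-s},
\qquad d_k:=\dim\ker\tilde S_g(\nh+k).
$$
The numbers $d_k$ are finite and do not depend on $\rho$ \cite{GrZ}. The
\emph{scattering resonances} consist of the resonances together with $d_k$
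further copies of $\nh-k$ for each $k$, so their counting function is
$$
\Nsc(r):=N(r)+\sum_{|n/2-k|\le r}d_k .
$$
Guillarmou \cite{Guib} showed that, with finitely many exceptions, these are
the poles of $\tilde S_g(s)$. Our purpose is to give a simple proof of the
following result, which is \cite[Thm.~1.1]{Bor}.

\begin{theorem}[Borthwick]\label{main.thm}
If $(X,g)$ is conformally compact and hyperbolic near infinity, then
$\Nsc(r)=O(r^{n+1})$.
\end{theorem}

The exponent is attained by $\bbH^{n+1}$. Guillop\'e-Zworski obtained the
sharp bound for surfaces \cite{GZa}, and $N(r)=O(r^{n+2})$ in general
\cite{GZb}. Patterson-Perry \cite{PP} treated exactly hyperbolic manifolds
through the Selberg zeta function. Cuevas-Vodev \cite{CV} reached the exponent
$n+1$ outside a sector around the negative real axis, and Borthwick \cite{Bor}
covered that sector by estimating a renormalized scattering determinant.

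There are two later proofs that $N(r)=O(r^{n+1})$. Borthwick-Guillarmou
\cite{BG} avoid the scattering determinant. They use a high-order parametrix
with quasi-analytic cutoffs, estimates on the model resolvent, singular value
bounds, and a count of the poles of the parametrix. J\'ez\'equel \cite{Jez},
whose approach is the closest to ours, allows even metrics with real-analytic
ends. He combines Vasy's extension across $\bX$ \cite{Vasy} with real-analytic
microlocal analysis.

Our argument runs as follows. Put $s=\nh+z$ and $\mu=\rho^2$. Both kinds of
scattering resonances are eigenvalues of a family $P(z)$ that acts on smooth
functions of $\mu$, and near $\bX$ has the form
$$
P(z)=-\mu\del_\mu^2-(z+1)\del_\mu+L(\mu),
$$
with $L(\mu)$ elliptic on $\bX$. Differentiating $j$ times in $\mu$ replaces
$z$ by $z+j$. We add up the energy identities for the first $\kappa r$
derivatives, which gives a norm in which $P(r)$ is coercive. For $|z|=O(r)$,
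Hardy's inequality shows that $P(z)-P(r)$ is bounded in this norm, and is
$O(1/\kappa)$ on a subspace of codimension $O_\kappa(r^{n+1})$. We then compress $P(z)$ to the span of the resonant states
being counted and apply Jensen's formula.

\medskip\noindent
\emph{Remarks:}
\begin{enumerate}
\item From scattering theory we use only the two qualitative facts stated at
the start of \S\ref{mult.sec}, which describe the objects being counted. No
parametrix, model kernel or Fredholm determinant has to be estimated, and the
estimates use no microlocal analysis. One argument covers the whole disk and
the numbers $d_k$.

\item The curvature assumption serves only to make the family $h_\mu$ in
\eqref{normal} holomorphic near $\mu=0$, with values in smooth tensors on
$\bX$. The proof therefore applies to any metric \eqref{normal} with that
property, the resolvent being meromorphic by \cite{Guia}. This includes the
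real-analytic ends of \cite{Jez} and the warped products of Borthwick-Philipp
\cite{BP}. Analyticity along $\bX$ is not needed.

\item Several ingredients are borrowed. The variable $\mu$ appears in
\cite{GZb}, and $P(z)$ is a version of Vasy's operator. Shifting $z$ by
transversal derivatives is the red-shift commutation of Dafermos-Rodnianski
\cite{DR}, which Warnick \cite{War} applied to quasinormal modes.
Gajic-Warnick \cite{GW} use weighted sums of higher-order energies, and our
cutoffs follow the classical proof of analytic regularity \cite{MN}. Counting
resonances by Jensen's formula for a determinant goes back to Melrose
\cite{Mel}. Constructions that depend on $r$ and are normalized far out in the
physical half-plane occur in \cite{BG,Jez}. What we add is the particular norm
of \S\ref{energy.sec}, the codimension estimate of Lemma~\ref{codim.lemma},
and their use in a finite-dimensional count.

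\item The Poisson formula and lower bound of \cite{Bor} are separate results,
proved under a stronger hypothesis. They are not treated here.
\end{enumerate}

\medskip
We introduce $P(z)$ in \S\ref{conj.sec}, and in \S\ref{mult.sec} we bound
$m_g(\zeta)$ and $d_k$ by the multiplicities of its eigenvalues. The energy
estimates occupy \S\ref{energy.sec}, and Theorem~\ref{main.thm} is deduced
from them in \S\ref{count.sec}.

\section{Conjugated Laplacian}\label{conj.sec}

By Graham-Lee \cite[Lemma~5.2]{GL}, we may choose $\rho$ and a product
decomposition near $\bX$ in which
\begin{equation}\label{normal}
g=\frac{d\rho^2+h_\mu}{\rho^2},\qquad \mu:=\rho^2,
\end{equation}
where $h_\mu$ is a family of metrics on $\bX$, smooth in $\rho$, with $h_0=h$.
After multiplying $\rho$ by a large constant, we may assume that
\eqref{normal} holds and the curvature is $-1$ on a neighborhood of the collar
$Y:=\{\rho\le1\}\cong[0,1]\times\bX$.

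It is well known that $h_\mu$ is then a polynomial in $\mu$ (see
\cite[Ch.~7]{FG}). Indeed, with $t=-\log\rho$ we have $g=dt^2+e^{2t}h_\mu$. A
tangent vector $\xi$ to $\bX$, extended independently of $t$, is a normal
Jacobi field along a $t$-line. In curvature $-1$ this means that
$\xi=e^t\xi_++e^{-t}\xi_-$ with $\xi_\pm$ parallel. Hence
$h_\mu(\xi,\xi)=|\xi_++\mu\xi_-|_g^2$ is quadratic in $\mu$.

Let $\phi$ be a positive smooth function on $\barX$ equal to
$(\det h_\mu/\det h)^{1/4}$ on $Y$, and define
$$
P(z):=\frac1{4\mu}\,\phi\rho^{-s}\bigl(\Delta_g-s(n-s)\bigr)\rho^s\phi^{-1},
\qquad s=\nh+z .
$$
This is a polynomial in $z$ of degree at most two. On $Y$, with
$D:=\rho\del_\rho=2\mu\del_\mu$, we have
$\Delta_g=-D^2+nD-2\phi^{-1}(D\phi)D+\mu\Delta_{h_\mu}$. Conjugation gives
\begin{equation}\label{P.rho}
4\mu P(z)=-D(D+2z)+4\mu L(\mu),
\end{equation}
or equivalently
\begin{equation}\label{P.mu}
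P(z)=-\mu\del_\mu^2-(z+1)\del_\mu+L(\mu),
\end{equation}
where
$$
L(\mu):=\tfrac14\phi\Delta_{h_\mu}\phi^{-1}
+\phi^{-1}\bigl(\mu\phi''+(1-\nh)\phi'\bigr).
$$
Here and below, primes and superscripts $(j)$ denote derivatives in $\mu$.

Let $\norm{\cdot}$ and $\brak{\cdot,\cdot}$ refer to $L^2(\bX,dh)$. The
second-order operator $L(\mu)$ on $\bX$ has smooth coefficients that are
holomorphic in $\mu$ on a complex neighborhood of $[0,1]$, and it has positive
principal symbol for $\mu\in[0,1]$. Cauchy's estimates and G\aa rding's
inequality therefore give, uniformly for $\mu\in[0,1]$ and $k\ge0$,
\begin{align}
|\brak{L^{(k)}(\mu)f_1,f_2}|&\le
 C^{k+1}k!\,\norm{\Lambda f_1}\,\norm{\Lambda f_2},\label{cauchy}\\
\re\brak{L(\mu)f,f}&\ge c\norm{\Lambda f}^2-C\norm{f}^2.\label{garding}
\end{align}

Let $\cev$ be the space of functions in $\cinf(\barX)$ whose restriction to
$Y$ is smooth in $(\mu,x)\in[0,1]\times\bX$. By Borel's lemma, these are the
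functions whose Taylor series at $\bX$ contains only even powers of $\rho$.
By \eqref{P.mu}, $P(z)$ maps $\cev$ to itself.

\begin{lemma}\label{taylor.lemma}
Suppose that $F\in\cinf(\barX)$ and $P(z)F=O(\rho^\infty)$. If $2z$ is not a
negative odd integer, then $F\in\cev$. If $z>0$ and $F|_{\bX}=0$, then
$F=O(\rho^\infty)$.
\end{lemma}

\begin{proof}
Write $F\sim\sum F_m\rho^m$. By \eqref{P.rho}, $m(m+2z)F_m$ is a linear
expression in $F_{m-2},F_{m-4},\dots$. Both claims follow by induction on $m$.
\end{proof}

\section{Multiplicities}\label{mult.sec}

We use the following descriptions of the resolvent and the scattering matrix.
\begin{enumerate}
\item[(A)] For $f\in\cinf_0(X)$, the function $\rho^{-s}R_g(s)f$ is
meromorphic in $s\in\bbC$ with values in $\cinf(\barX)$. This is part of the
continuation theorem \cite{MM,GZb,Guia}; see \cite[Prop.~3.1]{GrZ} and
\cite[\S3.2]{Guib}.

\item[(B)] For an integer $k>\nh$, $S_g(s)$ has a simple pole at $\nh+k$ with
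residue $-p_{2k}$, where $p_{2k}$ is an elliptic differential operator on
$\bX$. For each $f\in\cinf(\bX)$, the equation $(\Delta_g-n^2/4+k^2)u=0$ has a
solution
$$
u=\rho^{n/2-k}F+\rho^{n/2+k}(\log\rho)\,G,
$$
with $F,G\in\cinf(\barX)$, $F|_{\bX}=f$ and $G|_{\bX}=-2p_{2k}f$. This is due
to Graham-Zworski \cite[Props.~3.5 and 3.6]{GrZ}. The condition $k>\nh$
ensures that $n^2/4-k^2$ is not an eigenvalue.
\end{enumerate}

For $\alpha\in\bbC$, let $W_\alpha$ be the vector space of finite sums
\begin{equation}\label{W.def}
v(z)=\sum_{l\ge1}\frac{v_l}{(z-\alpha)^l},\qquad v_l\in\cev,
\end{equation}
such that $P(z)v(z)$ is a polynomial in $z$. Thus $\dim W_\alpha$ is the
algebraic multiplicity of $\alpha$ as an eigenvalue of $P(z)$. We do not need
to know in advance that it is finite.

\begin{lemma}\label{mult.lemma}
We have $m_g(\nh+\alpha)\le\dim W_\alpha$ for all $\alpha\in\bbC$, and
$d_k\le\dim W_{-k}$ for all integers $k>\nh$.
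\end{lemma}

\begin{proof}
For $f\in\cinf_0(X)$, set $v(z):=\phi\rho^{-s}R_g(s)f$. Then
$P(z)v(z)=(4\mu)^{-1}\phi\rho^{-s}f$ is entire in $z$ and vanishes near $\bX$.
By (A) and Lemma~\ref{taylor.lemma}, the odd Taylor coefficients of $v(z)$
vanish for $z$ in a punctured neighborhood of $\alpha$. So the Laurent
coefficients of $v(z)$ at $\alpha$ lie in $\cev$, and its polar part lies in
$W_\alpha$. The polar part depends linearly on $f$, and if it is zero then
$R_g(s)f$ is regular at $\nh+\alpha$. This proves the first inequality.

By (B), $\tilde S_g(\nh+k)$ is a nonzero multiple of
$\Lambda^{-k}p_{2k}\Lambda^{-k}$, so $d_k=\dim\ker p_{2k}$. Take
$f\in\ker p_{2k}$ and $u$ as in (B). The coefficient of $\log\rho$ in the
equation for $u$ must vanish to infinite order, which says that
$P(k)(\phi G)=O(\rho^\infty)$. Since $G|_{\bX}=0$, Lemma~\ref{taylor.lemma}
gives $G=O(\rho^\infty)$. Hence $v:=\phi\rho^{k-n/2}u$ is smooth on $\barX$,
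with $P(-k)v=0$ and $v|_{\bX}=f$. The same lemma gives $v\in\cev$, and so
$v/(z+k)\in W_{-k}$. Linearly independent $f$ give linearly independent $v$.
\end{proof}

\section{Energy estimates}\label{energy.sec}

In this section $N\ge r\ge n$ are integers. The constants $c,C>0$ never depend
on $N$, $r$ or the index $j$. Fix a smooth $\chi:[0,1]\to[0,1]$ that equals
$1$ on $[0,\frac12]$ and vanishes exactly at $\mu=1$. Set
$$
\theta:=\delta/N,\qquad
\omega_j(\mu):=\mu^r\bigl(\theta^2\chi^2\mu\bigr)^j .
$$
The number $\delta\in(0,1)$ will be fixed at the end of the proof of
Lemma~\ref{coerc.lemma}. Until then the constants are also independent of
$\delta$. For functions on $Y$ we write
$$
\brak{v,w}_j:=\int_0^1\brak{v,w}\,\omega_j\,d\mu,\qquad
\norm{v}_j^2:=\brak{v,v}_j ,
$$
and the subscript $X$ refers to $L^2(X,dg)$.

For $v\in\cev$ let $\tilde v:=\rho^{n/2+r}\phi^{-1}v$. We define energies and
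masses by
\begin{align*}
E_0(v)^2&:=\norm{d\tilde v}_X^2+r^2\norm{\tilde v}_X^2,
& M_0(v)&:=\norm{\tilde v}_X,\\
E_j(v)^2&:=\norm{\rho v^{(j+1)}}_j^2+\norm{\Lambda v^{(j)}}_j^2,
& M_j(v)&:=\norm{\rho^{-1}v^{(j)}}_j\qquad(1\le j\le N),
\end{align*}
and put $E^2:=\sum_{j=0}^NE_j^2$ and $M^2:=\sum_{j=0}^NM_j^2$. Note that $E$
is the norm of an inner product on $\cev$. The equation will be tested with
the sesquilinear pairing
$$
[v,w]:=\brak{4\mu\tilde v,\tilde w}_X+\sum_{j=1}^N\brak{v^{(j)},w^{(j)}}_j .
$$
By the definition of $P(z)$, the first term of $[P(z)v,w]$ equals
\begin{equation}\label{level0}
\bigl\langle\rho^{r-z}(\Delta_g-n^2/4+z^2)\rho^{z-r}\tilde v,\
\tilde w\bigr\rangle_X .
\end{equation}

We record two elementary bounds. The first is
\begin{equation}\label{collar}
\norm{\rho v^{(j+1)}}_j+\norm{\Lambda v^{(j)}}_j\le CE_j(v),
\qquad 0\le j\le N.
\end{equation}
Only $j=0$ needs comment. Since $|d\log\rho|_g$ and $|d\log\phi|_g$ are
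bounded, the product rule gives
$\norm{\rho^{n/2+r}\phi^{-1}dv}_X\le CE_0(v)$. The claim follows because on
$Y$
\begin{equation}\label{measure}
\rho^{n+2r}\phi^{-2}\,dg=\tfrac12\mu^{r-1}\,d\mu\,dh,\qquad
|dv|_g^2=4\mu^2|v'|^2+\mu|d_xv|^2_{h_\mu}.
\end{equation}
The second bound follows from the first:
\begin{equation}\label{down}
\norm{v^{(j)}}_j\le\norm{\chi^{-1}v^{(j)}}_j
=\theta\norm{\rho v^{(j)}}_{j-1}\le C\theta E_{j-1}(v),\qquad 1\le j\le N.
\end{equation}

\begin{lemma}\label{coerc.lemma}
There is a choice of $\delta$, independent of $N$ and $r$, such that
$$
\re\,[P(r)v,v]\ge cE(v)^2\qquad\text{for all }v\in\cev .
$$
\end{lemma}

\begin{proof}
Both $\tilde v$ and $|d\tilde v|_g$ are $O(\rho^{n/2+r})$, so Green's formula
applies without boundary terms. For $z=r$ and $w=v$ it shows that
\eqref{level0} equals
$$
\norm{d\tilde v}_X^2+(r^2-n^2/4)\norm{\tilde v}_X^2\ge\tfrac34E_0^2 .
$$
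For $j\ge1$, differentiating \eqref{P.mu} gives
$$
(P(r)v)^{(j)}=-\mu^{-r-j}\bigl(\mu^{r+j+1}v^{(j+1)}\bigr)'
+\sum_{k=0}^j\binom jkL^{(k)}v^{(j-k)} .
$$
We pair this with $v^{(j)}$ and integrate by parts. Since $\omega_j$ vanishes
at both endpoints,
\[
\begin{split}
\brak{(P(r)v)^{(j)},v^{(j)}}_j
&=\norm{\rho v^{(j+1)}}_j^2+\brak{Lv^{(j)},v^{(j)}}_j
+2j\brak{\rho v^{(j+1)},\rho\chi'\chi^{-1}v^{(j)}}_j\\
&\quad+\sum_{k=1}^j\binom jk\brak{L^{(k)}v^{(j-k)},v^{(j)}}_j .
\end{split}
\]
By \eqref{garding}, the first two terms have real part at least
$cE_j^2-C\norm{v^{(j)}}_j^2$, and
$\norm{v^{(j)}}_j^2\le C\delta E_{j-1}E_j$ by \eqref{down}. The third term is
also bounded by $C\delta E_{j-1}E_j$, by \eqref{down} and $j\theta\le\delta$.
In the sum we use \eqref{cauchy} and \eqref{collar}, together with
$\binom jkk!\le N^k$ and $\omega_j\le\theta^{2k}\omega_{j-k}$. These bound the
$k$-th term by $(C\delta)^kE_{j-k}E_j$. Altogether,
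$$
\re\brak{(P(r)v)^{(j)},v^{(j)}}_j\ge
cE_j^2-\sum_{k=1}^j(C\delta)^kE_{j-k}E_j .
$$
For each $k$ we have $\sum_jE_{j-k}E_j\le E^2$. Summing over $j$ thus gives
$$
\re\,[P(r)v,v]\ge\Bigl(c-\sum_{k\ge1}(C\delta)^k\Bigr)E(v)^2,
$$
and we fix $\delta$ so small that the series is at most $c/2$.
\end{proof}

\begin{lemma}\label{pert.lemma}
For $|z-r|\le4r$ and $v,w\in\cev$,
$$
\bigl|[(P(z)-P(r))v,w]\bigr|\le Cr\,E(v)M(w).
$$
\end{lemma}

\begin{proof}
Let $\psi:=\log\rho$. The operator in \eqref{level0} differs from its value at
$z=r$ by
$$
-2(z-r)\nabla\psi\cdot\nabla+(z-r)(\Delta_g\psi)-(z-r)^2|d\psi|_g^2+z^2-r^2 .
$$
As $|d\psi|_g$ and $\Delta_g\psi$ are bounded, this contributes at most
$CrE_0(v)M_0(w)$. On $Y$ we have $P(z)-P(r)=(r-z)\del_\mu$, so the term of
index $j\ge1$ is bounded by
$4r|\brak{v^{(j+1)},w^{(j)}}_j|\le4rE_j(v)M_j(w)$. Now sum over $j$ and apply
Cauchy-Schwarz.
\end{proof}

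It remains to compare $M$ with $E$. For $0<t\le1$ let
$$
I_j(v,t)^2:=\int_0^t\mu^{-1}\norm{v^{(j)}}^2\,\omega_j\,d\mu .
$$
Integrating the derivative of $\omega_j\norm{v^{(j)}}^2$ over $[0,t]$ gives
the identity behind Hardy's inequality:
\begin{equation}\label{hardy.id}
\begin{split}
(r+j)I_j(v,t)^2&=\omega_j(t)\norm{v^{(j)}(t)}^2\\
&\quad-2\re\int_0^t\brak{v^{(j+1)}+j\chi'\chi^{-1}v^{(j)},v^{(j)}}\,
\omega_j\,d\mu .
\end{split}
\end{equation}

\begin{lemma}\label{hardy.lemma}
For all $v\in\cev$ we have $M(v)\le CE(v)/r$ and $M_N(v)\le CE(v)/N$.
\end{lemma}

\begin{proof}
By definition $rM_0\le E_0$. For $j\ge1$, take $t=1$ in \eqref{hardy.id}. The
boundary term vanishes, and Cauchy-Schwarz and \eqref{down} give
$(r+j)M_j\le C(E_j+E_{j-1})$.
\end{proof}

The main point is that finitely many linear conditions extend the better bound
from $M_N$ to all of $M$.

\begin{lemma}\label{codim.lemma}
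Let $K:=N^3/r^2$. There is a subspace $\calG\subset\cev$ of codimension at
most $CNK^n$ such that
$$
M(v)\le CE(v)/N\qquad\text{for all }v\in\calG .
$$
\end{lemma}

\begin{proof}
Put $\tau:=(\delta/12)^2$ and $X_\tau:=\{\mu\ge\tau\}$, a fixed compact
manifold with smooth boundary. Let $\Pi$ be the spectral projection of
$\Lambda$ for the interval $[0,K]$. We define $\calG$ by two sets of
conditions:
\begin{enumerate}
\item[(a)] $\tilde v|_{X_\tau}$ is orthogonal to the Neumann eigenfunctions of
$(X_\tau,g)$ with eigenvalue at most $N^2$;
\item[(b)] $\Pi v^{(j)}|_{\mu=\tau}=0$ for $0\le j<N$.
\end{enumerate}
By Weyl's law on $X_\tau$ and on $\bX$, the number of conditions is at most
$CN^{n+1}+CNK^n$. This gives the codimension bound, since $K\ge N$.

Let $v\in\calG$. We first consider the region $\mu\ge\tau$. By (a), its
contribution to $M_0^2$ is at most $N^{-2}E_0^2$. For $j\ge1$, its
contribution to $M_j^2$ is at most
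$\tau^{-1}\norm{v^{(j)}}_j^2\le CN^{-2}E_{j-1}^2$, by \eqref{down}. In view of
\eqref{measure} and the bound on $M_N$ in Lemma~\ref{hardy.lemma}, it remains
to prove
\begin{equation}\label{inner}
\sum_{j<N}I_j(v,\tau)^2\le CN^{-2}E(v)^2 .
\end{equation}

On $Y$ we split $v$ into $v_\flat:=\Pi v$ and $v_\sharp:=v-\Pi v$, so that
$I_j(v,t)^2=I_j(v_\flat,t)^2+I_j(v_\sharp,t)^2$. On $[0,\frac12]$ we have
$\chi=1$ and $\omega_j=\theta^{-2}\mu^{-1}\omega_{j+1}$. Thus if $w$ is either
piece, $t\le\frac12$ and $j<N$, then \eqref{hardy.id} gives
\begin{equation}\label{up}
(r+j)I_j(w,t)^2\le\omega_j(t)\norm{w^{(j)}(t)}^2
+\frac2\theta\Bigl(\int_0^t\norm{w^{(j)}}^2\omega_j\,d\mu\Bigr)^{1/2}
I_{j+1}(w,t).
\end{equation}

For $w=v_\flat$ we take $t=\tau$. The boundary term vanishes by (b), and the
integral is at most $\tau I_j(v_\flat,\tau)^2$. Since
$2\sqrt\tau/\theta=N/6$, we get
$$
I_j(v_\flat,\tau)\le\frac N{6(j+1)}\,I_{j+1}(v_\flat,\tau).
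$$
The geometric mean of $j+1,\dots,N$ is at least $(N!)^{1/N}\ge N/3$. Iteration
therefore yields
$$
I_j(v_\flat,\tau)\le2^{j-N}I_N(v_\flat,\tau)\le2^{j-N}M_N(v).
$$
By Lemma~\ref{hardy.lemma}, the contribution of $v_\flat$ satisfies
\eqref{inner}.

For $w=v_\sharp$ we have $\norm{v_\sharp^{(j)}}_j\le CK^{-1}E_j(v)$, by
\eqref{collar}. We average \eqref{up} over $t\in[\frac14,\frac12]$. Since
$\tau<\frac14$ and $I_j$ is increasing in $t$, this gives
$$
rI_j(v_\sharp,\tau)^2\le4\norm{v_\sharp^{(j)}}_j^2
+\frac2\theta\norm{v_\sharp^{(j)}}_j\,M_{j+1}(v).
$$
Summing over $j$ and using $M(v)\le CE(v)/r$, we find
$$
\sum_{j<N}I_j(v_\sharp,\tau)^2
\le C\Bigl(\frac1{rK^2}+\frac N{r^2K}\Bigr)E(v)^2\le CN^{-2}E(v)^2,
$$
by the choice of $K$. This proves \eqref{inner}.
\end{proof}

\section{Optimal upper bound}\label{count.sec}

What is left is linear algebra in finite dimensions.

\begin{proposition}\label{count.prop}
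There is a constant $C$ such that for all integers $r\ge n$,
$$
\sum_{|\alpha|\le r}\dim W_\alpha\le Cr^{n+1}.
$$
\end{proposition}

\begin{proof}
Choose finitely many points $\alpha$ with $|\alpha|\le r$, and for each a
finite-dimensional subspace $U_\alpha\subset W_\alpha$. It suffices to bound
$m:=\sum\dim U_\alpha$ independently of these choices. The map that sends
$v(z)$ to the polar part of $(z-\alpha)v(z)$ preserves $W_\alpha$ and lowers
the order of the pole. We may thus enlarge $U_\alpha$, keeping it
finite-dimensional, so that it is invariant under this map. Then every
coefficient $v_l$ in \eqref{W.def} of an element of $U_\alpha$ is the residue
of some element of $U_\alpha$. Hence the span $V\subset\cev$ of all these
coefficients, for all the chosen $\alpha$, satisfies
\begin{equation}\label{dimV}
\dim V\le m .
\end{equation}

We apply \S\ref{energy.sec} with $N=\kappa r$, where $\kappa\in\bbN$ is chosen
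below. Give $V$ the inner product $(\cdot,\cdot)_E$ associated to $E$, and
define a polynomial family $A(z)$ of operators on $V$ by
$$
(A(z)v,w)_E=[P(z)v,w],\qquad v,w\in V.
$$
By Lemma~\ref{coerc.lemma}, $A(r)$ has an inverse of norm at most $1/c$. Set
$$
T(z):=A(z)A(r)^{-1},\qquad q(z):=\det T(z),
$$
so that $q$ is a polynomial with $q(r)=1$.

We claim that $q$ vanishes at $\alpha$ to order at least $\dim U_\alpha$. For
$v\in U_\alpha$, the function $A(z)v(z)$ is regular at $\alpha$ because
$P(z)v(z)$ is. On the other hand, the $V$-valued polar parts at $\alpha$ with
this property form a space whose dimension is the order of vanishing of
$\det A(z)$ there. This is clear for a diagonal matrix, and the Smith normal
form reduces the general case to that one. The claim follows, so $q$ has at
least $m$ zeros in the disk $|z-r|\le2r$. Jensen's formula now gives
\begin{equation}\label{jensen}
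2^m\le\max_{|z-r|=4r}|q(z)| .
\end{equation}

Let $|z-r|=4r$. By Lemma~\ref{pert.lemma} and the bound on $A(r)^{-1}$, we
have $|((T(z)-I)v,w)_E|\le CrE(v)M(w)$ for $v,w\in V$. Therefore
$$
E(T(z)^*w)\le E(w)+CrM(w).
$$
By Lemmas~\ref{hardy.lemma} and \ref{codim.lemma}, there is a constant
$C_1\ge1$, independent of $r$ and $\kappa$, such that the right side is at
most $C_1E(w)$ for all $w\in V$, and at most $(1+C_1/\kappa)E(w)$ for
$w\in V\cap\calG$. We fix $\kappa\ge2C_1$. Then $K=\kappa^3r$, and the
codimension $p$ of $V\cap\calG$ in $V$ is at most $C\kappa^{3n+1}r^{n+1}$.

Extend an orthonormal basis of $V\cap\calG$ to an orthonormal basis $\{w_i\}$
of $V$. Hadamard's inequality and \eqref{dimV} give
$$
|q(z)|\le\prod_iE(T(z)^*w_i)\le C_1^p\,(3/2)^m .
$$
With \eqref{jensen} this yields $(4/3)^m\le C_1^p$, and hence
$m\le Cr^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
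By Lemma~\ref{mult.lemma},
$$
\Nsc(r)\le2\sum_{|\alpha|\le r+n/2}\dim W_\alpha+\sum_{k\le n/2}d_k .
$$
The last sum is a finite constant, and the first is $O(r^{n+1})$ by
Proposition~\ref{count.prop}.
\end{proof}

\end{document}
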